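\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,natbib}

\newcommand{\E}{\mathbb{E}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cell}{\operatorname{cell}}
\newcommand{\ip}[2]{\langle #1,#2\rangle_\pi}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Short Proofs of the Limits of Multi-task Peer Prediction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Multi-task peer prediction rewards unverifiable reports by comparing them across participants and across tasks. \citet{ZYC} determined when a strictly truthful scoring mechanism exists: the possible posteriors must be separated by power diagrams whose parameters are affine in the distribution of the peers' reports on the remaining tasks. This paper gives a shorter proof.

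We first derive the characterization from one identity: the expected payment for a task is minus the expected power distance to the reported site. The same few lines give the explicit payment rule and the equivalence of consistent and task-dependent strategies, which previously took a separate symmetrization argument. We then reprove the accompanying impossibility theorem for linear properties by shearing the likelihood functions. This second proof also extends that theorem from scoring mechanisms to all mechanisms.
\end{abstract}

\section{Introduction}

A designer who collects grades, reviews or forecasts often has no way to check them. Peer prediction \citep{MRZ} lets her reward honesty anyway, by making each participant's payment depend on what the others say. When the participants answer several similar tasks, she can also compare answers across tasks, and she then needs to know less about the information structure \citep{DG,SAFP}. How much does she need to know?

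\citet{ZYC} answered this question for \emph{scoring mechanisms}, in which a participant's payment is a sum with one term for each of his reports. Their main theorem gives two conditions that together are necessary and sufficient for strict truthfulness. For each marginal distribution of the peers' reports, a power diagram must sort the participant's possible posteriors according to his truthful report. In addition, the diagram must depend affinely on a tensor power of that marginal. Using a necessary condition of the same kind, they showed that a scoring mechanism for two conditionally independent participants with uncertain likelihoods can elicit a nonconstant linear property of the posterior only if the property determines the posterior.

We simplify the proofs of both results. First, we prove the characterization (Theorem~\ref{thm:main}) by starting from arbitrary affine parameters. These define a payment rule and a family of diagrams at the same time, and the best responses to the rule are the strategies that report a nearest site. This one observation gives both directions of Theorem~4.4 of \citet{ZYC}. It also gives their Theorem~4.1, on consistent strategies. Their proof is already elementary, and we keep its factorization of the expected payment. The gain is that one short argument replaces three.

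Second, we prove the result on linear properties (Theorem~\ref{thm:linear}) by a different construction. The original proof builds two information structures that share one posterior about the peer and the peer's marginal. We build two that share the whole joint distribution of signals. This is easier to verify, and it rules out every mechanism, for any number of tasks. Neither of our proofs relies on a result from the literature.

\subsection{Related work}

The closest work is \citet{ZYC}. The model, the characterization and the impossibility theorem for scoring mechanisms are theirs, and we cite their results by the numbering of the arXiv version. We know of no other proofs of these theorems.

Reading an expected score as a power distance is an idea from property elicitation \citep{LS,FK}. \citet{CFMW} apply the same geometry to tensor powers of a distribution, in order to describe the finite properties that are elicitable from several independent observations. Our shear is an instance of the familiar fact that the joint distribution of two conditionally independent variables does not determine their likelihood functions; see \citet{MSS}. What we add is a choice of shear that fixes one participant's reports and moves the other's.

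\paragraph{Multi-task setting}
The mechanisms of \citet{DG} and \citet{SAFP} are scoring mechanisms, while the determinant mechanism of \citet{Kong20} is not. \citet{Aznag} and \citet{Kong26} study how many tasks are needed when expected payments must satisfy the data processing inequality. \citet{Fro26} studies the determinant mechanism when a report may depend on the signals of all tasks. These papers concern incentive requirements different from the one considered here.

\paragraph{Single-task setting}
\citet{FW} identified minimal strictly truthful mechanisms with power diagrams, which is the one-task form of the characterization. Proving impossibility by exhibiting two information structures that a mechanism cannot serve at once is a standard method; see \citet{RF} and \citet{ZC}.

\section{Problem Description}\label{sec:model}

We use the model of \citet{ZYC}. There are $n$ participants and $T\ge1$ tasks. Each task has a state $\omega\in\Omega$ and a signal $s_i\in\cS_i$ for each participant $i$. These are drawn from a distribution $\mu$, independently across tasks. The participants know $\mu$, and the designer knows only a set $M$ that contains it.

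On signal $s$, participant $i$ is asked to report $f_{i,\mu}(s)$. His report space $\cR_i$ contains his truthful reports under all $\mu\in M$. We write $\cR_{-i}=\prod_{j\ne i}\cR_j$, and we call $\langle\f,M\rangle$, with $\f=(f_{i,\mu})$, a \emph{problem}. We take signals to be discrete and, under each $\mu$, ignore those of probability zero. Section~\ref{sec:compare} covers general signal spaces.

Incentives are checked for one participant $i$ at a time, with the others truthful. We drop $i$ from the following notation.
\begin{itemize}[nosep]
\item $S_t$ and $\widetilde R_t$ are his signal and his submitted report on task $t$.
\item $X_t\in\cR_{-i}$ lists the peers' truthful reports on task $t$.
\item $Z_t=(X_1,\dots,X_{t-1},X_{t+1},\dots,X_T)$ lists their reports on the remaining tasks.
\end{itemize}

\begin{definition}[Mechanisms]
A \emph{mechanism} pays each participant $i$ an amount $p_i$ determined by all submitted reports. It is a \emph{scoring mechanism} if each $p_i$ has the form
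\[
p_i=\sum_{t=1}^T p_i^{(t)}(\widetilde R_t,X_t,Z_t).
\]
\end{definition}
The pair $(X_t,Z_t)$ is a reordering of $(X_1,\dots,X_T)$, so each term may depend arbitrarily on all of the peers' reports.

\begin{definition}[Strategies]
A \emph{strategy} consists of maps $\sigma_1,\dots,\sigma_T:\cS_i\to\Delta(\cR_i)$. The report $\widetilde R_t$ is drawn from $\sigma_t(S_t)$ using independent randomness. The strategy is \emph{consistent} if $\sigma_1=\dots=\sigma_T$, and \emph{truthful} if $\widetilde R_t=f_{i,\mu}(S_t)$ with probability one for every $t$.
\end{definition}

\begin{definition}[Elicitability]
A mechanism is \emph{strictly truthful} for $\mu$ if every participant, facing truthful peers, has a strictly larger expected payment from truth-telling than from any untruthful strategy. A problem is \emph{elicitable} if one mechanism is strictly truthful for all $\mu\in M$. We add ``under consistent strategies'' when only consistent deviations are considered.
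\end{definition}

\section{Preliminary}

We need only the definition of a power diagram, in the form used by \citet{ZYC}.

\begin{definition}[Power diagram]
Let $\cR$ be a finite set. A \emph{power diagram} is given by \emph{sites} $v^r\in\mathbb{R}^m$ and \emph{weights} $w^r\in\mathbb{R}$ for $r\in\cR$. The \emph{power distance} from a point $q$ to site $r$ is $\langle q,v^r\rangle-w^r$. The set $\cell(v^r)$ consists of the points for which $r$ is the only nearest site.
\end{definition}

The points to be sorted are posteriors. When the report spaces are finite, let the vector $u_\mu$ be the distribution of $X_t$, and let $q_{\mu,s}$ be its distribution given $S_t=s$. Then $Z_t$ has distribution $u_\mu^{\otimes(T-1)}$. We call $u$ a \emph{possible marginal} if $u=u_\mu$ for some $\mu\in M$, and we set
\[
Q_i(r,u)=\{q_{\mu,s}:\ \mu\in M,\ u_\mu=u,\ f_{i,\mu}(s)=r\}.
\]

\section{Multiple-task Elicitability}

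We now state and prove the characterization. We then compare the proof with the original one.

\subsection{Characterization for scoring mechanisms}

\begin{theorem}[Theorems 4.1 and 4.4 of \citealp{ZYC}]\label{thm:main}
For a problem $\langle\f,M\rangle$ with finite report spaces, the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item The problem is elicitable by a scoring mechanism.
\item The problem is elicitable by a scoring mechanism under consistent strategies.
\item Each participant $i$ has power diagrams $(v^r(u),w^r(u))_{r\in\cR_i}$, one for each possible marginal $u$, that satisfy two conditions.
\begin{enumerate}[label=\arabic*.]
\item $Q_i(r,u)\subseteq\cell(v^r(u))$ for all $r$ and $u$.
\item There are $|\cR_{-i}|\times|\cR_{-i}|^{T-1}$ matrices $D_r$ and vectors $e_r,h_r$, not depending on $u$, with
\begin{equation}\label{eq:diagram}
v^r(u)=D_r\,u^{\otimes(T-1)}+e_r,\qquad w^r(u)=h_r^\top u^{\otimes(T-1)}.
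\end{equation}
\end{enumerate}
\end{enumerate}
For any parameters as in (c), the scoring mechanism
\begin{equation}\label{eq:pay}
p_i^{(t)}(r,x,z)=-D_r[x,z]-e_r[x]+h_r[z]
\end{equation}
is strictly truthful for every $\mu\in M$.
\end{theorem}

\begin{proof}
Fix $i$. Any parameters $(D,e,h)$ define diagrams by \eqref{eq:diagram} and payments by \eqref{eq:pay}. For $\mu\in M$, let $d_\mu(s,r)$ be the power distance from $q_{\mu,s}$ to site $r$ in the diagram for $u_\mu$. Given $S_t=s$ and $\widetilde R_t=r$, the variables $X_t$ and $Z_t$ are independent, with distributions $q=q_{\mu,s}$ and $U=u_\mu^{\otimes(T-1)}$. The conditional mean of \eqref{eq:pay} is therefore
\begin{equation}\label{eq:key}
-q^\top D_rU-q^\top e_r+h_r^\top U=-d_\mu(s,r).
\end{equation}
So the total expected payment is $-\sum_t\E[d_\mu(S_t,\widetilde R_t)]$, and \emph{a strategy is optimal under \eqref{eq:pay} exactly when it always reports a nearest site}.

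(c)$\Rightarrow$(a). Condition~1 says that the truthful report is always the only nearest site. Hence \eqref{eq:pay} is strictly truthful, which also proves the last assertion.

(a)$\Rightarrow$(b). Every consistent deviation is a deviation.

(b)$\Rightarrow$(c). Given a mechanism $\hat p$ as in (b), take
\[
D_r[x,z]=-\frac1T\sum_{t=1}^T\hat p_i^{(t)}(r,x,z),\qquad e_r=0,\qquad h_r=0,
\]
and define the diagrams by \eqref{eq:diagram}, so that Condition~2 holds. Under a consistent strategy, $(\widetilde R_t,X_t,Z_t)$ has the same distribution for every $t$, so \eqref{eq:pay} and $\hat p_i$ give the same total expected payment. For each $\mu\in M$, the consistent strategy ``report a nearest site, breaking ties against the truth'' therefore earns at least as much under $\hat p_i$ as truth-telling. By (b), it is truth-telling. Thus the truthful report is always the only nearest site, which is Condition~1.
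\end{proof}

\subsection{Comparison with the original proof}\label{sec:compare}

\citet{ZYC} use three arguments for these statements. For necessity, they factor the expected payment on one task, build a diagram for each marginal, and check that its sites vary affinely. For sufficiency, they compute the expected payment again for the rule \eqref{eq:pay}. For consistent strategies (their Appendix~C.1), they symmetrize the mechanism over all $T!$ orderings of the tasks and show that a task-dependent strategy then earns as much as its average.

In the proof above, their factorization is the line \eqref{eq:key}, and it is carried out once. Affine dependence needs no check, since only diagrams of the form \eqref{eq:diagram} ever appear. The one deviation used for necessity is already consistent, so we need neither permutations nor averages of strategies.

The same proof covers two variants. Suppose the payments may use $Z_t$ only through a finite-valued statistic $Y(Z_t)$. Replace $Z_t$ by $Y(Z_t)$, let $U$ be its distribution, and index the diagrams and the sets $Q_i$ by $U$. This gives the theorem in their Appendix~C.2. Suppose instead that the signal spaces are arbitrary measurable spaces. Then read ``always'' as ``almost surely'', and require the inclusion in Condition~1 for almost every signal under each $\mu$. The nearest-site strategy can be chosen measurable because $\cR_i$ is finite.

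\section{Linear Properties}

Let $\Omega$ and the signal spaces be finite. A \emph{linear property} is a report of the form $f_{i,\mu}(s)=G\,\mu(\cdot\mid s)$, where $\mu(\cdot\mid s)\in\Delta(\Omega)$ is the posterior on the state and $G$ is a matrix with rows $G_1,\dots,G_L\in\mathbb{R}^\Omega$. The property is nonconstant on $\Delta(\Omega)$ exactly when some row is not a multiple of the all-ones vector $\mathbf 1$. It determines the posterior exactly when $\mathbf 1,G_1,\dots,G_L$ span $\mathbb{R}^\Omega$. The report spaces may now be infinite.

\subsection{Impossibility result for two agents}

A \emph{likelihood} for participant $i$ is a family $(a_s)_{s\in\cS_i}$ of nonnegative vectors in $\mathbb{R}^\Omega$ with $\sum_s a_s=\mathbf 1$. Here $a_s(\omega)$ is the probability of signal $s$ in state $\omega$.

\begin{definition}[Minimal uncertainty, after \citealp{ZYC}]\label{def:uncertain}
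Let $n=2$. The designer is \emph{minimally uncertain} if there are a prior $\pi$ on $\Omega$ and nonempty, relatively open sets $M_1,M_2$ of likelihoods such that $M$ contains
\[
\mu_{a,b}(\omega,s,x)=\pi(\omega)\,a_s(\omega)\,b_x(\omega)\qquad\text{for all }a\in M_1,\ b\in M_2.
\]
\end{definition}

We assume that $\pi$ has full support and that some participant, say the first, has at least two signals. Both assumptions are implicit in the original proof, which uses that the possible posteriors after a signal fill a ball in $\Delta(\Omega)$. Neither can simply be omitted. If $\pi$ is a point mass, or if both signal spaces are singletons, then every truthful report under every $\mu_{a,b}$ equals $G\pi$. Paying for that report is then strictly truthful on this family, whatever $G$ is.

\begin{theorem}\label{thm:linear}
Let $n=2$ and $T\ge1$, and let the designer be minimally uncertain. If a nonconstant linear property $G$ is elicitable by any mechanism, even only under consistent strategies, then
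\[
\operatorname{rank}\begin{bmatrix}G\\ \mathbf 1^\top\end{bmatrix}=|\Omega|.
\]
\end{theorem}

Theorem~5.2 of \citet{ZYC} is the case of a single task or of a scoring mechanism. The idea of the proof is to move the second participant's likelihood in a direction that $G$ cannot detect. We compensate by moving the first participant's likelihood in a direction that $G$ can detect.

\begin{proof}
Write $\ip{y}{z}=\sum_\omega\pi(\omega)y(\omega)z(\omega)$. Under $\mu_{a,b}$, the signal pair $(s,x)$ has probability $\ip{a_s}{b_x}$. The $j$th coordinates of the two truthful reports are
\begin{equation}\label{eq:reports}
\frac{\ip{a_s}{G_j}}{\ip{a_s}{\mathbf 1}}\qquad\text{and}\qquad\frac{\ip{b_x}{G_j}}{\ip{b_x}{\mathbf 1}}.
\end{equation}

Suppose the rank is less than $|\Omega|$. Then some $\eta\ne0$ is orthogonal, in this inner product, to $\mathbf 1,G_1,\dots,G_L$. Choose a nonconstant row $G_\ell$ and put $g=G_\ell-\ip{G_\ell}{\mathbf 1}\mathbf 1\ne0$. The vectors $\mathbf 1,g,\eta$ are pairwise orthogonal.

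By openness, we can choose $a\in M_1$ and $b\in M_2$ with all entries positive. Fix $s^*\in\cS_1$. We may assume $\ip{a_{s^*}}{\eta}\ne0$; otherwise add a small multiple of $\eta$ to $a_{s^*}$ and subtract it from another $a_s$. Now set
\begin{equation}\label{eq:shear}
a'_s=a_s+\eps\ip{a_s}{\eta}\,g,\qquad b'_x=b_x-\eps\ip{b_x}{g}\,\eta.
\end{equation}
Both families still sum to $\mathbf 1$, because $\eta$ and $g$ are orthogonal to $\mathbf 1$. So $a'\in M_1$ and $b'\in M_2$ for small $\eps>0$, and both $\mu=\mu_{a,b}$ and $\mu'=\mu_{a',b'}$ lie in $M$. We compare them.
\begin{enumerate}[label=(\roman*)]
\item \emph{The signals have the same joint distribution.} In $\ip{a'_s}{b'_x}$ the two terms of order $\eps$ cancel, and the term of order $\eps^2$ has the factor $\ip{g}{\eta}=0$. Hence $\ip{a'_s}{b'_x}=\ip{a_s}{b_x}$.
\item \emph{The second participant's truthful reports are the same.} This follows from \eqref{eq:reports}, since $\eta$ is orthogonal to $\mathbf 1$ and to every $G_j$.
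\item \emph{The first participant's truthful reports differ at $s^*$.} For $j=\ell$, the denominator in \eqref{eq:reports} is unchanged, and the numerator changes by $\eps\ip{a_{s^*}}{\eta}\ip{g}{g}\ne0$.
\end{enumerate}
Take any mechanism. By (i) and (ii), each strategy of the first participant has the same expected payment under $\mu$ and $\mu'$. By (iii), $f_{1,\mu}$ and $f_{1,\mu'}$ are consistent strategies that differ on a signal of positive probability. Strict truthfulness for both $\mu$ and $\mu'$ would make each of them earn more than the other, a contradiction.
\end{proof}

\begin{example}
Let $\omega$ be uniform on $\{-1,0,1\}$, let each signal be high or low, and ask for the posterior mean of $\omega$. Apply \eqref{eq:shear} with $g=(-1,0,1)$, $\eta=(1,-2,1)$ and $\eps=1/2$.
\begin{center}
\upshape
\begin{tabular}{cccccc}
\toprule
 & $a_{\mathrm{high}}$ & $b_{\mathrm{high}}$ & $\Pr[\text{both high}]$ & reports of 1 & reports of 2\\
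\midrule
$\mu$ & $(0.5,0.3,0.7)$ & $(0.2,0.5,0.8)$ & $0.27$ & $\pm2/15$ & $\pm2/5$\\
$\mu'$ & $(0.4,0.3,0.8)$ & $(0.1,0.7,0.7)$ & $0.27$ & $\pm4/15$ & $\pm2/5$\\
\bottomrule
\end{tabular}
\end{center}
Each signal is high with probability $1/2$ in both rows, so the joint distributions of the signals agree. No mechanism is strictly truthful for both rows, however many tasks it uses.
\end{example}

\section{Discussion}

The characterization comes down to the fact that a participant paid by \eqref{eq:pay} reports a nearest site. The argument needs the payment to be additive over his reports, and it needs each report to depend only on the signal for its own task. Both are hypotheses of the original theorem. We do not obtain a characterization for general mechanisms, or for the joint-task strategies of \citet{Fro26}.

The impossibility of eliciting linear properties does not depend on additivity, but our proof does depend on there being two participants. With three, the joint distribution of the signals is trilinear in the likelihoods, and the shear \eqref{eq:shear} need not preserve it. It would be interesting to know which linear properties become elicitable in that case.

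\end{document}
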